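# Cutting and filling: a short proof of Teixeira's existence theorem for optimal insulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teixeira proved that a convex functional of the heat flux through a fixed body has an optimal insulating configuration of prescribed volume, in every dimension, when the medium is Hölder continuous. His proof develops the geometric measure theory of the free boundary and then perturbs the domain at a point of the reduced boundary. We obtain existence and exact penalization from three short lemmas, with no information on the free boundary and no continuity of the medium away from the body. We then derive the weak geometric properties of all optimal configurations in Hölder media.

## 1. The problem and the results

### Setting

Let $n\ge2$ and $1<p<\infty$. Let $D\subset\mathbb R^n$ be a bounded Lipschitz domain and put $G=\mathbb R^n\setminus\overline D$. Let $\varphi$ be a positive Lipschitz function on $\overline D$. Fix $0<m<\min\varphi$ and put $M=\max\varphi$.

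The medium is a Carathéodory map $A:G\times\mathbb R^n\to\mathbb R^n$, strictly monotone in $\xi$, with
$$A(x,\xi)\cdot\xi\ge a|\xi|^p,\qquad |A(x,\xi)|\le b|\xi|^{p-1},\qquad A(x,t\xi)=t|t|^{p-2}A(x,\xi),\tag{1}$$
where $a,b>0$. We usually suppress $x$, and write $F(\xi)=A(\xi)\cdot\xi$ and $E(v)=\int_GF(Dv)$. Weak solutions of $\operatorname{div}A(Dv)=0$ are called *$A$-harmonic*.

Suppose $N\supset\overline D$ is open, and $v\in W^{1,p}(N)$ equals $\varphi$ on $D$ and is $A$-harmonic in $N\cap G$. Its *flux* $q_v$, the conormal derivative pointing into $D$, is defined by
$$\int_{\partial D}q_v\,\zeta=\int_GA(Dv)\cdot D\zeta\qquad\text{for all }\zeta\in W_0^{1,p}(N)\text{ that are Lipschitz on }\overline D.\tag{2}$$
As in [T], we assume that fluxes are functions: $q_v\in L^1(\partial D)$.

A *configuration* is an open set $\Omega\supset\overline D$ with $V(\Omega):=|\Omega\setminus D|<\infty$. Its *potential* $u_\Omega\in W^{1,p}_0(\Omega)$ equals $\varphi$ on $D$ and is $A$-harmonic in $\Omega\cap G$. We extend it by zero and call its flux $q_\Omega$. Put
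$$J(\Omega)=\int_{\partial D}\Gamma(x,q_\Omega(x))\,d\mathcal H^{n-1}.$$
Here $\Gamma$ is measurable, $\Gamma(x,\cdot)$ is convex and strictly increasing on $\mathbb R$, its derivative $\Gamma'(x,\tau)$ is continuous in $x$, and $|\Gamma(y,\tau)|\le L|\Gamma(x,\tau)|$ for all $x,y,\tau$. Given $\iota>0$, the problem is
$$\min\{J(\Omega):V(\Omega)\le\iota\}.\tag{P}$$
The penalized functional is $J_\lambda=J+\lambda(V-\iota)^+$. Discarding the components of $\Omega$ that miss $D$ does not change $J$, so it is immaterial whether configurations must be connected.

Fix a ball containing $\overline D$. Let $U$ equal $\varphi$ on $D$, equal $M$ outside the ball, and be $A$-harmonic in between. Put $q_*=q_U$. Lemma 1 will show that $q_\Omega\ge q_*$ for every $\Omega$.

### Previous results

For the Laplacian, (P) was solved by Aguilera, Alt and Caffarelli [AAC] for constant $\varphi$ and linear $\Gamma$, by Aguilera, Caffarelli and Spruck [ACS] for linear $\Gamma$, and by Teixeira [T0] for convex $\Gamma$. See [OT] for the $p$-Laplacian and [FSS] for $p$-Laplace systems.

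The most general result I know for inhomogeneous media is Teixeira's. For measurable media he proves existence when $p>n$ [T, Theorem 5.2]. His main theorem [T, Theorem 7.4] concerns Hölder continuous media in all dimensions. It says that minimizers of $J_\lambda$ satisfy $V\le\iota$ for large $\lambda$, and that (P) therefore has a solution with the weak geometric properties of [T, §6].

For energy and eigenvalue functionals, exact penalization without free boundary regularity goes back to Tilli [Ti] and Briançon, Hayouni and Pierre [BHP]. It was carried out for rough coefficients in [ST, NNS].

### Hypotheses and theorems

We call $A$ **variational** if $pA=\nabla_\xi F$. We call it **regular** on a set if there it is $C^1$ in $\xi\ne0$ and, for some $\alpha\in(0,1)$,
$$\partial_\xi A\,\eta\cdot\eta\ge c|\xi|^{p-2}|\eta|^2,\qquad|\partial_\xi A|\le C|\xi|^{p-2},\qquad|A(x,\xi)-A(y,\xi)|\le C|x-y|^\alpha|\xi|^{p-1}.$$
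At the fixed boundary we assume **one** of the following.

* **(S)** There are constants $0<k\le K$ with $k\le\Gamma'(x,\tau)\le K$ for $\tau\ge q_*(x)$.
* **(B)** $\partial D$ and $\varphi|_{\partial D}$ are $C^{1,\alpha}$, and $A$ is regular near $\partial D$. The growth of $\Gamma$ is unrestricted.

**Theorem 1.** *Assume (S) or (B). Suppose that $A$ is variational or that $p>n$. Then (P) has a solution. Moreover, there is $\lambda_0$ such that for $\lambda\ge\lambda_0$ the minimizers of $J_\lambda$ are exactly the solutions of (P).*

**Theorem 2.** *Assume (S) or (B), and let $A$ be variational and regular on $G$. Let $\Omega$ solve (P). Then $V(\Omega)=\iota$, the potential has a continuous representative $u$, and $\{u>0\}$ is a solution with the same potential that differs from $\Omega$ by a null set. Take $\Omega=\{u>0\}$ and $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. There are $c,C,r_0>0$, depending only on the data, such that for $r\le r_0$:*

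1. *$\Omega$ is bounded. The function $u$ is Lipschitz outside every neighbourhood of $\overline D$, and on all of $\mathbb R^n$ under (B).*
2. *$u\ge c\,d$, and $\sup_{B_r(x)}u\ge cr$ for $x\in\overline\Omega$.*
3. *For $z\in\partial\Omega$, both $|B_r(z)\cap\Omega|$ and $|B_r(z)\setminus\Omega|$ are at least $cr^n$, and $cr^{n-1}\le\mathcal H^{n-1}(\partial\Omega\cap B_r(z))\le Cr^{n-1}$.*
4. *$\operatorname{div}A(Du)=Q\,\mathcal H^{n-1}\llcorner\partial\Omega$ in $G$, for a Borel function $Q$ with $c\le Q\le C$.*
5. *$\Omega$ has finite perimeter and $\mathcal H^{n-1}(\partial\Omega\setminus\partial^*\Omega)=0$. Up to an $\mathcal H^{n-1}$-null set, the reduced boundary $\partial^*\Omega$ is a countable union of compact pieces of $C^1$ hypersurfaces, to which the measure-theoretic inner normal $\nu$ is normal.*
6. *At every $z\in\partial^*\Omega$ that is a Lebesgue point of $Q$, hence almost everywhere on $\partial\Omega$,*
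$$u(x)=\Big(\frac{Q(z)}{A(z,\nu)\cdot\nu}\Big)^{1/(p-1)}\big((x-z)\cdot\nu\big)^++o(|x-z|).$$

### Relation to the statement in [T]

Theorems 1 and 2 give the conclusions of [T, Theorem 7.4]. Our hypotheses make explicit three things that its proof uses but its statement does not list.

* **The Dirichlet principle.** In [T], $A$-harmonic functions minimize $E$ (Lemma 3.2, and the first step of the proof of Theorem 7.4). This does not follow from (1), as $A=\xi+\beta(x)\xi^\perp$ in the plane shows. We assume it in its usual form, that $A$ is variational.
* **$C^{1,\alpha}$ estimates, Hopf's lemma and uniform convexity** (start of §6, and Lemma 3.2). Regularity is the standard condition that provides these.
* **Two-sided bounds for $\Gamma'$ on the fluxes** (proofs of Proposition 4.2 and Theorem 7.4). This is (S).

Some condition like (S) or (B) is necessary. Take the Laplacian, a square $D$, $\varphi=1$ and $\Gamma=e^\tau$. Every flux grows like $r^{-1/3}$ at the corners. So $J\equiv\infty$, every configuration minimizes $J_\lambda$, and no potential is Lipschitz up to $\partial D$.

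The expansion in item 6 is printed in [T] for all points of $\partial^*\Omega$. Since $Q$ is determined only almost everywhere, we state it at Lebesgue points. For non-variational $A$, I claim neither existence when $p\le n$ nor Theorem 2; the argument of [T] does not cover that case either.

### What is new

Section 3 proves existence and exact penalization by *cutting* a configuration down to a superlevel set and by *filling* its holes. The cut is the competitor of [BHP], and the passage from flux to energy comes from [ACS, T]. The new point is a flux estimate for the cut, which gives both exact penalization and lower semicontinuity.

This removes the weak formulation, the auxiliary Alt–Caffarelli and obstacle problems, the piecewise linear approximation of $\Gamma$, and the domain variation. Existence no longer depends on any free boundary geometry, and it holds for measurable media in all dimensions.

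Section 4 proves Theorem 2 along the lines of Alt and Caffarelli [AC]. It includes a step absent from [T]: when $V=\iota$ the penalty does not reward removing material, so nondegeneracy needs a way to reuse that material. Section 5 is needed only if (S) fails. It justifies the slope bound, independent of $\lambda$, that [T] takes for granted.

## 2. Standard tools

We use basic facts on $A$-harmonic functions from [HKM]: solvability of the Dirichlet problem, comparison, and that a maximum of subsolutions is a subsolution. In particular $0\le u_\Omega\le u_{\Omega'}\le U\le M$ if $\Omega\subset\Omega'$. For variational $A$, the potential is the unique minimizer of $E$ among functions in $W^{1,p}_0(\Omega)$ equal to $\varphi$ on $D$. A continuous function in $W^{1,p}(\mathbb R^n)$ that vanishes outside an open set $O$ belongs to $W_0^{1,p}(O)$.

**(F1) De Giorgi–Moser theory** ([G, Chapter 7], [DT]). Let $v\in W^{1,p}(O)$ be bounded and satisfy
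$$\int_{\{\phi\ne0\}}|Dv|^p\le C_0\int_{\{\phi\ne0\}}\big(|D(v+\phi)|^p+\kappa^p\big)\qquad\text{for all }\phi\in W^{1,p}_0(O).\tag{3}$$
Then $v$ is locally Hölder continuous, also up to a Lipschitz boundary portion carrying Lipschitz data. The estimate depends only on $n,p,C_0,\kappa,\sup|v|$ and the boundary and its data. If $v\ge0$ in $B_{2r}\subset O$, then
$$\sup_{B_r}v\le C\big(\inf_{B_r}v+\kappa r\big),\qquad C=C(n,p,C_0).$$
$A$-harmonic functions satisfy (3) with $\kappa=0$, so $u_\Omega$ is continuous in $\Omega$. Nonnegative subsolutions satisfy $\sup_{B_r}v^p\le Cr^{-n}\int_{B_{2r}}v^p$.

**(F2) Gradient estimates** ([L], after scaling). If $A$ is regular, there are $\beta,r_1>0$ such that an $A$-harmonic function in $B_r$, $r\le r_1$, satisfies
$$\sup_{B_{r/2}}|Dv|+r^\beta[Dv]_{C^\beta(B_{r/2})}\le Cr^{-1}\operatorname{osc}_{B_r}v.$$
The same holds up to a $C^{1,\alpha}$ boundary with $C^{1,\alpha}$ data, with $C(1+r^{-1}\operatorname{osc}v)$ on the right.

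**(F3) Hopf's lemma.** Let $A$ be regular, $y$ lie in a fixed bounded set, and $r$ be small. If $v\in C^1(\overline{B_r(y)})$ is nonnegative and $A$-harmonic, and $v(x)=0$ at some $x\in\partial B_r(y)$, then $|Dv(x)|\ge c\,v(y)/r$.

To see this, use Harnack's inequality to compare $v$ with the $A$-harmonic function in $B_r\setminus\overline B_{r/2}$ that is $1$ on the inner sphere and $0$ on the outer one. By (F2), as $r\to0$ its rescalings subconverge in $C^1$ to a solution with frozen coefficients. That solution dominates the subsolution $e^{-j|x|^2}-e^{-j}$ for a large fixed $j$.

## 3. Proof of Theorem 1 under (S)

Write $E(\Omega)=E(u_\Omega)$ and $\Phi(\Omega)=\int_{\partial D}q_\Omega$.

**Lemma 1 (comparison).** *If $\Omega\subset\Omega'$, then $q_\Omega\ge q_{\Omega'}\ge q_*$. Under (S),*
$$0\le\tfrac kM\big(E(\Omega)-E(\Omega')\big)\le J(\Omega)-J(\Omega')\le K\big(\Phi(\Omega)-\Phi(\Omega')\big)\le\tfrac Km\big(E(\Omega)-E(\Omega')\big).\tag{4}$$

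*Proof.* Let $v\le w$ be two functions as in (2), and let $\zeta\ge0$ be Lipschitz with compact support in $N$. The function $\theta=\min\{(w-v)/\varepsilon,1\}$ vanishes on $D$. Testing both equations with $\zeta\theta$ gives
$$\int_G\theta\,\big(A(Dv)-A(Dw)\big)\cdot D\zeta=\int_G\zeta\,\big(A(Dw)-A(Dv)\big)\cdot D\theta\ge0.$$
Let $\varepsilon\to0$. Since $Dv=Dw$ a.e. on $\{v=w\}$, we get $\int(q_v-q_w)\zeta\ge0$. This proves the first claim. Taking $\zeta=u_\Omega$ in (2) gives $E(\Omega)=\int\varphi\,q_\Omega$, and (4) follows. ∎

Fix a configuration $\Omega_0$ with $V(\Omega_0)\le\iota$. The numbers $J_0=J(\Omega_0)$ and $J_*=\int\Gamma(x,q_*)$ are finite. By Lemma 1, $J(\Omega)-J_*\ge k\|q_\Omega-q_*\|_{L^1}$. Hence
$$J(\Omega)\le J_0\quad\Longrightarrow\quad\|q_\Omega\|_{L^1}\le\Phi_0:=\|q_*\|_{L^1}+(J_0-J_*)/k.\tag{5}$$

For $0<t\le m/2$, let $\Omega^t$ be the component of $\{x\in\Omega:u_\Omega(x)>t\}$ that contains $\overline D$.

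**Lemma 2 (cutting).** *If $J(\Omega)\le J_0$, then*
$$J(\Omega^t)\le J(\Omega)+CKt,\qquad V(\Omega^t)\le V(\Omega)-ct.$$
*The constants $c,C>0$ depend on $\Gamma$ only through an upper bound for $\Phi_0$.*

*Proof.* Put $u=u_\Omega$, $w=u_{\Omega^t}$, $\sigma=m/(m-t)$ and $z=\sigma(u-t)\mathbf 1_{\Omega^t}\in W_0^{1,p}(\Omega^t)$. On $\overline D$ we have $z-w=t(\varphi-m)/(m-t)\ge\varepsilon$ for some $\varepsilon>0$. So $\theta=\min\{(z-w)^+/\varepsilon,1\}$ lies in $W_0^{1,p}(\Omega^t)$ and equals $1$ on $D$. By (2), monotonicity and homogeneity,
$$\Phi(\Omega^t)=\int_GA(Dw)\cdot D\theta\le\int_GA(Dz)\cdot D\theta=\sigma^{p-1}\int_GA(Du)\cdot D\theta=\sigma^{p-1}\Phi(\Omega).$$
With (4) and (5), this gives the first inequality.

Now take $\zeta=\min\{u,t\}$ in (2). This gives $a\int|D\zeta|^p\le t\Phi_0$. Also $\zeta=t$ on $D$, and $D\zeta=0$ a.e. outside $\Omega\setminus\Omega^t$. The Sobolev and Hölder inequalities yield
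$$t|D|^{1-1/n}\le C\int|D\zeta|\le C\,|\Omega\setminus\Omega^t|^{1-1/p}\,t^{1/p},$$
which is the second inequality. ∎

Let $\mathcal K=\{v\in W^{1,p}(\mathbb R^n):v=\varphi\text{ on }D\}$.

**Lemma 3 (filling).** *Let $A$ be variational, $\lambda>0$ and $\Lambda=2M\lambda/k$. Every configuration $\Omega$ lies in a configuration $\widehat\Omega$ with $J_\lambda(\widehat\Omega)\le J_\lambda(\Omega)$ whose potential satisfies a Hölder estimate on $\mathbb R^n$ independent of $\Omega$. If $\Omega$ minimizes $J_\lambda$, then $u_\Omega=u_{\widehat\Omega}$ a.e. and*
$$E(u_\Omega)\le E(w)+\Lambda\,|\{w>0\}\setminus\Omega|\qquad\text{for all }w\in\mathcal K.\tag{6}$$

*Proof.* Minimize the right side of (6) over $\mathcal K$. A minimizing sequence may be truncated to take values in $[0,M]$, and is then bounded in $W^{1,p}(\mathbb R^n)$. Convexity of $F$ and Fatou's lemma give a minimizer $v$ with $0\le v\le M$. Comparing $v$ with $v+\phi$ gives (3) in $G$ with $\kappa^p=\Lambda$. So (F1) gives the Hölder estimate for $v$.

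The set $\widehat\Omega=\Omega\cup\{v>0\}$ is open, and $v$ minimizes $E$ in $\mathcal K\cap W_0^{1,p}(\widehat\Omega)$. Thus $v=u_{\widehat\Omega}$. Comparing $v$ with $u_\Omega$ gives $\Lambda|\widehat\Omega\setminus\Omega|\le E(\Omega)-E(\widehat\Omega)$. By (4),
$$J_\lambda(\Omega)-J_\lambda(\widehat\Omega)\ge\tfrac k{2M}\big(E(\Omega)-E(\widehat\Omega)\big)\ge0.$$
If $\Omega$ minimizes $J_\lambda$, the two energies agree. Then $u_\Omega=v$ by uniqueness, which gives (6). ∎

**The penalty is exact.** Suppose $\Omega$ minimizes $J_\lambda$ and $V(\Omega)>\iota$. Then $J(\Omega)\le J_0$. For $t$ so small that $ct<V(\Omega)-\iota$, Lemma 2 gives
$$0\le J_\lambda(\Omega^t)-J_\lambda(\Omega)\le(CK-c\lambda)t.$$
This is impossible if
$$\lambda\ge\lambda_0:=C_*K,\qquad C_*=2C/c.\tag{7}$$
This step uses neither the variational structure nor $p>n$.

**$J_\lambda$ has a minimizer for every $\lambda>0$.** Take a minimizing sequence with $J_\lambda(\Omega_j)\le J_0$. Its volumes are bounded, since $J\ge J_*$. We may assume that the potentials $u_j$ are uniformly Hölder continuous. If $A$ is variational, this follows from Lemma 3. If $p>n$, it follows from $E(\Omega_j)\le M\Phi_0$ and Morrey's inequality.

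Pass to a subsequence with $u_j\to u$ locally uniformly. Then $\Omega=\{u>0\}$ is open and contains $\overline D$, and $V(\Omega)\le\liminf V(\Omega_j)$ by Fatou's lemma.

Fix $t$. Each point of $\Omega_j^t$ is the centre of a ball on which $u_j>0$, of radius independent of $j$. Since the sets $\Omega_j^t$ are connected and the volumes are bounded, they all lie in one bounded set. Hence $\Omega_j^t\subset\Omega$ for large $j$, and Lemmas 1 and 2 give
$$J(\Omega)\le J(\Omega_j^t)\le J(\Omega_j)+CKt.$$
Letting $j\to\infty$ and then $t\to0$ shows that $\Omega$ minimizes $J_\lambda$.

For $\lambda\ge\lambda_0$, minimizers of $J_\lambda$ thus exist and satisfy $V\le\iota$. Since $J_\lambda=J$ when $V\le\iota$, they are exactly the solutions of (P). ∎

## 4. Proof of Theorem 2 under (S)

A solution $\Omega$ of (P) minimizes $J_{\lambda_0}$. By Lemma 3 its potential $u$ is Hölder continuous and satisfies (6). It follows that $u$ is also the potential of $\{u>0\}$. This set is contained in $\Omega$ up to a null set, so it solves (P). We take $\Omega=\{u>0\}$ from now on. Step 1 shows that its volume is $\iota$, so only a null set has changed.

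### Step 1. Removing material costs energy

We first construct a Lipschitz function $\psi:\mathbb R^n\to[0,m]$, a subsolution in $G$, such that $\{\psi>0\}$ is a ball $B$ with $|B\setminus D|>\iota$ and $|D\psi|\ge c$ a.e. in $B\cap G$.

Extend $A$ to $\mathbb R^n$ by Whitney's formula. This takes convex combinations of the maps $A(y,\cdot)$ and preserves our hypotheses. Assume $B_{2\rho}(0)\subset D$, and choose $R^*$ with $|B_{R^*}\setminus D|>\iota$. For $2\rho\le R\le2R^*$, let $\psi_R$ be $1$ on $B_\rho$, zero outside $B_R$, and $A$-harmonic in between. It is a subsolution in $G$. By (F1)–(F3) there is $\delta\in(0,\rho/2)$, independent of $R$, such that $|D\psi_R|\ge c$ for $R-2\delta<|x|<R$.

Put $R_i=2\rho+i\delta$ for $0\le i\le I$, where $I$ is the first index with $R_I\ge R^*$. Choose $\varepsilon\in(0,1)$ such that $\psi_{R_{i-1}}>\varepsilon$ on $\overline B_{R_i-2\delta}$ for all $1\le i\le I$, and set
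$$\psi=m\max_{0\le i\le I}\varepsilon^i\psi_{R_i}.$$
The term $i=0$ vanishes in $G$. A term with $i\ge1$ can attain the maximum only where $|x|>R_i-2\delta$. So $\psi$ has the required properties.

Now let $\Omega'\subset\Omega$ be a configuration, with potential $v$. The positive level sets of $\psi$ in $G$ are null, so we can choose $t\in(0,m]$ such that $\Omega''=\Omega'\cup\{\psi>t\}$ has $V(\Omega'')=\iota$. The function $z=(\psi-t-v)^+$ vanishes on $D$, so $\int A(D\psi)\cdot Dz\le0$. Therefore
$$E(v)-E(v+z)\ge\int_{\{z>0\}}\Big[F(Dv)-F(D\psi)-pA(D\psi)\cdot(Dv-D\psi)\Big].$$
The bracket is nonnegative by convexity. Almost everywhere on $\Omega''\setminus\Omega'$ we have $z>0$ and $Dv=0$, and there the bracket equals $(p-1)F(D\psi)\ge c$. Since $v+z\in W_0^{1,p}(\Omega'')$, we get $E(\Omega')-E(\Omega'')\ge c(\iota-V(\Omega'))$. Optimality of $\Omega$ and (4) now give
$$\tfrac Km\big(E(\Omega')-E(\Omega)\big)\ge J(\Omega')-J(\Omega)\ge J(\Omega')-J(\Omega'')\ge c\big(\iota-V(\Omega')\big).$$
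Taking $\Omega'=\Omega$ shows that $V(\Omega)=\iota$. Taking $\Omega'=\{w>0\}$ shows that
$$E(w)-E(u)\ge c\,|\Omega\cap\{w=0\}|\qquad\text{for continuous }w\in\mathcal K\text{ with }0\le w\le u.\tag{8}$$
From here on, optimality enters only through (6) and (8).

### Step 2. Lipschitz continuity

Fix a small $r_0$ such that $u\ge m/2$ within distance $8r_0$ of $D$. By (6), $u$ satisfies (3) in $G$ with $\kappa^p=\Lambda$.

Suppose $0<d(x)\le r_0$, and let $z\in\partial\Omega$ be nearest to $x$. Since $u(z)=0$, (F1) gives $u\le Cd(x)$ on $B_{2d(x)}(z)$. Then (F2) in $B_{d(x)}(x)$ gives $|Du(x)|\le C$. Where $d(x)>r_0$, (F2) bounds $Du$ directly, away from $\partial D$ in general and up to $\partial D$ under (B).

Taking $w=u-\varepsilon\zeta$ in (6), with $0\le\zeta\in C_c^\infty(G)$, shows that $u$ is a subsolution in $G$. So $\mu=\operatorname{div}A(Du)$ is a nonnegative measure in $G$, carried by $\partial\Omega$. Testing with a cutoff function gives $\mu(B_r(z))\le Cr^{n-1}$ for $z\in\partial\Omega$ and $r\le r_0$.

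### Step 3. Nondegeneracy

Let $x\in\Omega$ and $B_r=B_r(x)\subset G$, and put $\sigma(r)=r^{-1}\sup_{B_r}u$. Use (8) with $w(y)=\min\{u(y),\sigma(r)(2|y-x|-r)^+\}$ in $B_r$ and $w=u$ elsewhere. This gives
$$|\Omega\cap B_{r/2}|\le C\sigma(r)^pr^n.$$
The subsolution estimate in (F1) then yields $\sigma(r/4)\le C_1\sigma(r)^2$. If $\sigma(r)\le1/C_1$, then $\sigma(4^{-j}r)\le1/C_1$ for all $j$, which forces $u(x)=0$. Hence $\sup_{B_r(x)}u\ge r/C_1$.

Taking $r=\operatorname{dist}(x,D)$ and using $u\le M$ shows that $\Omega$ is bounded. If $r\le r_0$ and $B_r(x)\not\subset G$, then $u(x)\ge m/2$. So $\sup_{B_r(x)}u\ge cr$ for all $x\in\Omega$ and $r\le r_0$, and by continuity for all $x\in\overline\Omega$.

If $x\in\Omega$ and $\operatorname{dist}(x,D)>r_0$, apply Harnack's inequality in $B_r(x)$ with $r=\min\{d(x),r_0\}$. It gives $u(x)\ge c\sup_{B_{r/2}(x)}u\ge cr$. As $d$ is bounded and $u\ge m/2$ near $D$, we obtain $u\ge c\,d$. Items 1 and 2 are proved.

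### Step 4. Densities and the measure $\mu$

Let $z\in\partial\Omega$, $r\le r_0$ and $B_r=B_r(z)$. By Steps 2 and 3, $\Omega\cap B_r$ contains a ball of radius $cr$.

Let $h$ be $A$-harmonic in $B_r$ and equal to $u$ outside it. Then $u\le h\le Cr$ in $B_r$. Step 3 and Harnack's inequality give $h\ge cr$ on $B_{r/2}$, while $u(y)\le C|y-z|$. So $h-u\ge cr$ on a ball of radius comparable to $r$. By Poincaré's inequality, $\int_{B_r}|D(h-u)|^p\ge cr^n$.

Put $W=|Du|+|Dh|$, and note that $\int_{B_r}W^p\le Cr^n$. Taylor's formula for $F$ and the equation for $h$ give
$$E(u)-E(h)\ge c\int_{B_r}W^{p-2}|D(u-h)|^2\ge cr^n,$$
where the last step uses Hölder's inequality if $p<2$. On the other hand, (6) and convexity give, respectively,
$$E(u)-E(h)\le\Lambda|B_r\setminus\Omega|,\qquad E(u)-E(h)\le p\int A(Du)\cdot D(u-h)\le Cr\,\mu(B_r).$$
Thus $|B_r\setminus\Omega|\ge cr^n$ and $cr^{n-1}\le\mu(B_r)\le Cr^{n-1}$.

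A measure carried by a set, with such bounds at each point of that set, is comparable to $\mathcal H^{n-1}$ on it [AFP, Theorem 2.56]. This proves items 3 and 4.

Since $\mathcal H^{n-1}(\partial\Omega)<\infty$, the set $\Omega$ has finite perimeter [AFP, Proposition 3.62]. By Federer's theorem, $\mathcal H^{n-1}$-almost every point at which $\Omega$ has density neither $0$ nor $1$ lies in $\partial^*\Omega$ [AFP, Theorem 3.61]. By item 3, this applies to $\partial\Omega$. The rest of item 5 is De Giorgi's structure theorem [AFP, Theorem 3.59].

### Step 5. The expansion

Let $z$ be as in item 6, and choose coordinates with $\nu=e_n$. By De Giorgi's theorem, the sets $(\Omega-z)/r$ converge to $\{x_n>0\}$ in $L^1_{\rm loc}$, and their perimeter measures converge weakly. Item 3 then gives $d(z+rx)/r\to x_n^+$. So every subsequential limit $w$ of $u(z+rx)/r$ satisfies
$$|Dw|\le C,\qquad cx_n^+\le w\le Cx_n^+,\qquad\operatorname{div}A(z,Dw)=Q(z)\,\mathcal H^{n-1}\llcorner\{x_n=0\}.\tag{9}$$
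The equation passes to the limit because the gradients are bounded and, by (F2), converge off $\{x_n=0\}$.

For the same reason, the set of all solutions of (9) is compact under locally uniform convergence. It is invariant under $w\mapsto w(x'+s\,\cdot)/s$ for $x'\in\{x_n=0\}$ and $s>0$. Let $w_0$ maximize $w(e_n)$ in this set, with value $\theta>0$. By invariance, every solution of (9) is at most $\theta x_n^+$.

The set $\{w_0=\theta x_n\}\cap\{x_n>0\}$ is nonempty and relatively closed. Near each of its points $Dw_0$ is close to $\theta e_n\neq0$, so $\theta x_n-w_0\ge0$ solves a uniformly elliptic linear equation there. By the strong maximum principle the set is open. Hence $w_0=\theta x_n^+$, and (9) gives $\theta^{p-1}A(z,e_n)\cdot e_n=Q(z)$.

The same argument applies to the minimum of $w(e_n)$ and gives the same $\theta$. So $\theta x_n^+$ is the only solution of (9), which proves item 6. ∎

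## 5. Reduction of (B) to (S)

Assume (B). By (F2), all fluxes are continuous.

**Lemma 4.** *There are $r_2,\beta,C>0$ with the following property. If $x_0\in\partial D$, $r\le r_2$, $B_r(x_0)\subset\Omega$ and $|q_\Omega|\le T$ with $T\ge1$, then*
$$|q_\Omega(x)-q_\Omega(x_0)|\le CT\,(|x-x_0|/r)^\beta\qquad\text{for all }x\in\partial D.$$

*Proof.* We have $u_\Omega\le U$, and $U$ is Lipschitz near $\partial D$. So for a fixed $C_2$ the function $v=\varphi(x_0)+C_2r-u_\Omega$ is nonnegative in $B_r(x_0)\cap G$, and $v(x_0)=C_2r$. After flattening the boundary, (2) reads
$$\int_{\{y_n>0\}}\tilde A(y,Dv)\cdot D\zeta=\int_{\{y_n=0\}}g\,\zeta=-\int_{\{y_n>0\}}g(y')\,\partial_n\zeta,\qquad|g|\le CT.$$
Hence the even reflection of $v$ solves $\operatorname{div}(\hat A(y,Dv)+f)=0$, where $|f|\le CT$ and $\hat A$ has bounds as in (1). By Young's inequality it satisfies (3) with $\kappa=T^{1/(p-1)}$.

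Now (F1) gives $\operatorname{osc}u_\Omega\le C\kappa r$ on $B_{cr}(x_0)\cap G$. Then (F2) gives the claim for $|x-x_0|<cr/2$, after decreasing $\beta$. For other $x$ it follows from $|q_\Omega|\le T$. ∎

Choose $s_0\ge1+\max|q_*|$ so large that $\Gamma(x,s_0)\ge2|\Gamma(x,0)|+1$ for all $x$. By (F2) we may also require that $q_\Omega(x_0)\le s_0$ whenever $x_0\in\partial D$ and $B_{r_2}(x_0)\subset\Omega$.

For $\ell\ge s_0$, replace $\Gamma(x,\cdot)$ on $[\ell,\infty)$ by its tangent line at $\ell$. Call the resulting functional $J^\ell$; then $J^\ell\le J$. Condition (S) holds for it with $K(\ell)=\max_x\Gamma'(x,\ell)$ and with $k$ independent of $\ell$. Sections 3 and 4 used the constant $L$ only to bound $\Gamma(\cdot,0)$, so they apply to $J^\ell$. By (5) and (7), the penalty $\lambda(\ell)=C_*K(\ell)$ is exact, with $C_*$ independent of $\ell$.

**Lemma 5.** *For some $\ell\geq s_0$, some minimizer $\Omega^*$ of $J^\ell_{\lambda(\ell)}$ has $q_{\Omega^*}\le\ell$.*

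*Proof.* Suppose not. Fix $x_1\in\partial D$ and put $\gamma(s)=\Gamma(x_1,s)$. Let $s_0\le s<\ell$ and $\lambda=\lambda(\ell)$. Take a minimizer $\Omega$ of $J^\ell_\lambda$, and let $T=\max q_\Omega=q_\Omega(x_0)>\ell$.

For $r=2^{-j}r_2$, $j\ge0$, put
$$\Omega_r=\Omega\cup B_r(x_0),\qquad g_r=\max\{q_{\Omega_r},s\},\qquad\delta_r=\frac{g_{r/2}(x_0)-g_r(x_0)}T.$$
By Lemma 1, $s\le g_r\le g_{r/2}\le T$. Also $g_{r_2}(x_0)=s$, and $g_r(x_0)=T$ for small $r$. Therefore $\sum_r\delta_r=1-s/T\ge1-s/\ell$.

By convexity, $\Gamma'(x,s)\ge\gamma(s)/(2LT)$. Lemma 1 and minimality give
$$\frac{\gamma(s)}{2LT}\int_{\partial D}(g_{r/2}-g_r)\le J^\ell(\Omega)-J^\ell(\Omega_r)\le\min\{\lambda|B_r|,\ J_0-J_*\}.$$
By Lemma 4, $g_{r/2}-g_r\ge T\delta_r/2$ within distance $c\,\delta_r^{1/\beta}r$ of $x_0$. With $N=1+(n-1)/\beta$, we obtain
$$\gamma(s)\,\delta_r^N\le C\min\{\lambda r,\ r^{1-n}\}.$$
Take $N$-th roots and sum the two geometric series, which meet at $r=\lambda^{-1/n}$. The result is
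$$\gamma(s)\,(1-s/\ell)^N\le CK(\ell)^{1-1/n}.\tag{10}$$

Given $S\ge s_0$, put $\tau_j=(2-2^{-j})S$. Apply (10) with $s=\tau_j$ and $\ell=(\tau_j+\tau_{j+1})/2$. Convexity gives $K(\ell)\le2^{j+2}L\,\gamma(\tau_{j+1})$, so
$$\gamma(\tau_j)\le C\,2^{(N+1)j}\,\gamma(\tau_{j+1})^{1-1/n}.$$
Since $\gamma(\tau_j)\le\gamma(2S)$, iteration gives
$$\log\gamma(S)\le\sum_{j\ge0}(1-1/n)^j\log\big(C\,2^{(N+1)j}\big).$$
The right side is finite and independent of $S$. This contradicts $\gamma(S)\to\infty$. ∎

Take $\ell$ and $\Omega^*$ from Lemma 5. Then $V(\Omega^*)\le\iota$, and for every configuration $\Omega$,
$$J(\Omega^*)=J^\ell_{\lambda(\ell)}(\Omega^*)\le J^\ell_{\lambda(\ell)}(\Omega)\le J_{\lambda(\ell)}(\Omega).$$
So $\Omega^*$ solves (P), and Theorem 1 holds with any $\lambda_0>\lambda(\ell)$. If $\Omega$ solves (P), equality holds throughout. Then $\Omega$ also solves (P) for $J^\ell$, and Section 4 applies to it. This completes the proofs of Theorems 1 and 2. ∎
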